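\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\im{{\rm Im}\,}
\def\re{{\rm Re}\,}

\begin{document}

\title{Ray modes and diffusion of two-dimensional Dirac fermions:\\
an exact strong-scattering limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The average transition probability of two-dimensional Dirac fermions is calculated at strong
scattering, with a rigorous error bound. The model is a lattice Hamiltonian with a single node and
a pole at the zone boundary, in a Lorentzian random potential with scattering rate $\eta$.
Its correlation function approaches that of an explicit random walk, for any number of collisions
that is small compared with $\eta/\ln^3\eta$. It contains four rays, one lattice constant wide and
of length proportional to $\eta$. These cross over to isotropic diffusion, with diffusion
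coefficient $\eta^2/4$ at the node. At all later times the model has no localization, either at a
point or along a line, on scales below $(\eta/\ln\eta)^{3/2}$. This is in contrast with the
localization length $1/\eta$ predicted by the random-phase approximation to the disorder average.
\end{abstract}

\maketitle

\section{Introduction}

A quantum particle in a strong random potential is normally trapped. It can leave its site only by
tunneling to another site of nearly the same energy, and such sites are rare \cite{anderson}.
For hopping of finite range this picture is a theorem: at sufficiently strong disorder the Green's
function decays exponentially in all directions \cite{am}. A single Dirac node is expected to
behave differently, because a scalar potential cannot scatter it backward \cite{ando}. Numerical
work indeed finds no localization \cite{bardarson,nomura,tworzydlo}. An analytic treatment is
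difficult, since strong scattering is outside the range of the usual weak-disorder expansions.

Ziegler has proposed a theory for this regime \cite{z1404,z1412,z1504}. It replaces the disorder
average by a random-phase model and expands around uniform phases. According to Ref.~\cite{z1412}
the correlation function is constant along a semi-infinite line and decays away from it on a length
proportional to $1/\eta$, where $\eta$ is the scattering rate. Ref.~\cite{z1504} fixes the
direction of the line and finds four orthogonal rays. The passage to the random-phase model has no
error bound, however. To our knowledge it has remained open whether rays occur in the actual
disorder average of a Dirac Hamiltonian, and what becomes of them at long times.

Here we answer the first question, and determine the crossover from rays to diffusion. The answer
must depend on how the momentum cut-off is implemented, since finite-range hopping gives ordinary
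localization. We use a dispersion with a pole at the zone boundary \cite{stacey}. Among the standard
lattice discretizations this is the only one that keeps a single, topologically protected node
\cite{review}. The dispersion may be exactly linear up to any cut-off inside the zone. The potential
is Lorentzian \cite{lloyd}, which makes $\eta$ the exact scattering rate. We obtain the correlation
function in closed form, with an error bound in the $\ell^1$ norm. The four rays exist, but they
have a finite length, and both this length and the diffusion coefficient {\it increase} with $\eta$.

A similar recovery of conduction at strong disorder has been described for the surface of a
topological insulator \cite{ringel,schubert}. Rigorous derivations of quantum diffusion are known
for weak potentials \cite{esy,bdh} and for random band matrices, where exponentially large scales
have been reached \cite{laiyang}. For the two-dimensional Anderson model with mean-free path $\ell$,
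Ref.~\cite{bdh} controls about $\ell^{1/13}$ collisions. In our model we control
$o(\ell/\ln^3\ell)$ collisions at the node. We borrow three ideas: the isolation of non-repeating
collision histories \cite{esy}, the orthogonal decomposition of functions of independent variables
\cite{hoeffding}, and Gallavotti's use of a lower bound together with conservation of probability
\cite{gallavotti}.

Sect.~\ref{sect:trans} defines the model and states the results. The expansion is introduced in
Sect.~\ref{sect:idea}. Its propagators are given in Sect.~\ref{sect:props} and discussed in
Sect.~\ref{sect:discussion}. The error bound is proved in Sect.~\ref{sect:conv} and extended to a
bound for all times in Sect.~\ref{sect:long}. Sect.~\ref{sect:concl} contains the conclusions and
the limitations.

\section{Transition probability}
\label{sect:trans}

We consider an $L\times L$ square lattice with periodic boundary conditions and the Hamiltonian
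\beq
H=H_0+V\sigma_0 ,\qquad H_0=\sigma_1f(p_1)+\sigma_2f(p_2),\qquad f(k)=\tan(k/2)+b(k) .
\label{ham}
\eeq
$L$ is odd, so that no allowed momentum lies on the pole. The function $b$ is real, odd and
$2\pi$-periodic, with Fourier coefficients $|b_d|\le Ce^{-c\sqrt{|d|}}$. The choice $b=0$ gives the
tangent fermions of Refs.~\cite{stacey,review}. The choice $b=\chi(k)[v_Fk-\tan(k/2)]$, with an even
Gevrey cut-off function $\chi$, gives $H_0=v_F\vec p\cdot\vec\sigma$ exactly for
$|p_1|,|p_2|\le\lambda$, with any prescribed $\lambda<\pi$. The $V_r$ are independent, with density
$\eta/[\pi(V^2+\eta^2)]$. For large $\eta$ the typical potential exceeds the kinetic energy of all
but a fraction $O(1/\eta)$ of the states.

Unless stated otherwise, we assume that $\eta$ is sufficiently large, that
\[
|E|\le\eta^2,\qquad 0<\epsilon\le1 ,
\]
and that $L$ is sufficiently large in terms of $\eta$, $E$ and $\epsilon$. The positive constants
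$c$ and $C$, and those implied by $O(\cdot)$, depend only on $b$. For $2\times2$ matrices we use
$\|M\|^2=Tr_2\,MM^\dagger$.

Let $z=E+i\epsilon$ and $G=(H-z)^{-1}$. The Green's function is analytic and bounded when the $V_r$
lie in the lower half plane. Hence averaging over $V_r$ replaces it by $-i\eta$, and
\beq
\bar G=\langle G\rangle_d=(H_0-\zeta)^{-1},\qquad \zeta=z+i\eta,\qquad \bar G_{rr}=g_0\sigma_0 .
\eeq
The diagonal element is scalar because $f$ is odd. The correlation function is normalized as
\beq
K_r=\frac{\epsilon}{2\,\im g_0}\,\big\langle \|G_{r0}\|^2\big\rangle_d ,\qquad \sum_rK_r=1 .
\label{sumrule}
\eeq
The sum rule follows from $\epsilon G^\dagger G=(G-G^\dagger)/2i$. We label the sites by a box
centered at the origin and put $K_r=0$ outside it. The transition probability is
$P_{r0}(t)=\frac12\langle\|(e^{-iHt})_{r0}\|^2\rangle_d$. By Plancherel's theorem its average over
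times of order $1/2\epsilon$ is
\beq
\bar P_r(\epsilon)=2\epsilon\int_0^\infty e^{-2\epsilon t}P_{r0}(t)\,dt
=\int_{-\infty}^\infty \frac{\im g_0}{\pi}\,K_r\,dE .
\label{plancherel}
\eeq

We compare $K_r$ with the distribution $K^0_r$ of the end point of the following classical walk,
which starts at the origin.
\begin{itemize}
\item The number of steps is $n\ge0$ with probability $(1-\beta)\beta^n$.
\item The first step goes in one of the four lattice directions, with equal probabilities.
Every later step keeps the previous direction with probability $1/2$, and turns left or right
with probability $1/4$ each.
\item The step lengths $d\ge1$ are independent, with probability $\ell^{-1}(1-1/\ell)^{d-1}$.
\end{itemize}
The two parameters are
\beq
\beta=\frac{2}{2+\epsilon},\qquad
\ell=\frac{E^2+(\eta+\epsilon+1)^2}{4(\eta+\epsilon)}\ge\frac{\eta}{4} .
\label{ell}
\eeq
Our main result is
\beq
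\boxed{\ \sum_r|K_r-K^0_r|\le C\,\frac{\ln^3\eta}{\epsilon\,\eta}\ }\ .
\label{main}
\eeq
For the Fourier components $\tilde K_q=\sum_re^{-iq\cdot r}K_r$ this gives, uniformly in
$q\in[-\pi,\pi]^2$,
\beq
\tilde K_q=\frac{\epsilon}{\epsilon+\dfrac{y_1}{1+y_1}+\dfrac{y_2}{1+y_2}}
+O\!\left(\frac{\ln^3\eta}{\epsilon\eta}\right),
\qquad y_k=\frac{2+\epsilon}{1+\epsilon}\,\ell^2q_k^2 .
\label{fourier}
\eeq
There is also a consequence for arbitrarily long times. Let $S$ be any finite set of sites within a
distance $R\ge\eta$ of a straight line through the origin. Then
\beq
\limsup_{L\to\infty}\ \sup_{0<\epsilon\le1/\eta}\ \sum_{r\in S}\bar P_r(\epsilon)
\le C\,\frac{R^{2/3}\ln\eta}{\eta} .
\label{strip}
\eeq
The rest of the paper proves (\ref{main}), (\ref{fourier}) and (\ref{strip}). We abbreviate
$\Lambda=\ln\eta$ and $\delta=\Lambda^2/\eta$.

\section{Ray expansion}

\subsection{General idea}
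\label{sect:idea}

We separate the scattering at one site from the propagation between different sites. Define
$\Sigma$, $\Gamma$ and $J$ by
\[
-1/g_0=\zeta+\Sigma,\qquad \Gamma=\epsilon+\im\Sigma,\qquad \bar G=g_0+g_0^2J .
\]
Then $J_{rr}=0$, and $\Gamma>0$ by Eq.~(\ref{sigma}) below. The disorder enters through the diagonal
matrices
\[
u_r=\frac{1}{V_r-z-\Sigma},\qquad \xi_r=u_r-g_0 .
\]
Since $V+i\eta=1/u-1/g_0$, we have $G^{-1}=u^{-1}(1-\xi J)(1+g_0J)^{-1}$, which gives the locator
expansion
\beq
G=u+u\,J(1-\xi J)^{-1}u .
\label{locator}
\eeq
This identity also holds for $V_r$ in the lower half plane. The value $V_r=-i\eta$ corresponds to
$\xi_r=0$. Therefore $\langle\xi_r\rangle_d=0$, and averaging over a site removes it as an
intermediate site of the expansion. From $|u_r|^2=\im u_r/\Gamma$ for real $V_r$, and
$\im g_0=|g_0|^2(\eta+\Gamma)$, we obtain
\beq
\kappa=\langle|\xi_r|^2\rangle_d=\frac{\im g_0}{\Gamma}-|g_0|^2=\frac{|g_0|^2\eta}{\Gamma} .
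\label{kappa}
\eeq

Products $\xi_{x_0}\cdots\xi_{x_n}$ over different sets of distinct sites are orthogonal with
respect to the disorder average. Their overlaps with $G$ can be expressed exactly. Let $F(V)$ be
bounded and analytic in the lower half plane. For real $V$ we have
$\xi^*=1/(V-V_*)-g_0^*$ with $V_*=z^*+\Sigma^*$. By the residue theorem $\langle\xi^*F\rangle_d$ is
a linear combination of $F(V_*)$ and $F(-i\eta)$. The choices $F=1$ and $F=\xi$ fix the
coefficients:
\beq
\langle\xi^*F\rangle_d=\frac{\kappa}{\xi_*}\,\big[F(V_*)-F(-i\eta)\big],\qquad
\xi_*=\xi(V_*)=\frac{i}{2\Gamma}-g_0 .
\label{overlap}
\eeq
Let $\Delta_j$ denote the value at $\xi_{x_j}=\xi_*$ minus the value at $\xi_{x_j}=0$. We apply
(\ref{overlap}) to each site of a set $\gamma=\{x_0,\dots,x_n\}$ and average over all other sites.
For any family of such sets Bessel's inequality then reads
\beq
K_r\ge\frac{\epsilon}{2\,\im g_0}\sum_\gamma\kappa^{n+1}\|M_\gamma\|^2,\qquad
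M_\gamma=\xi_*^{-(n+1)}\Delta_0\cdots\Delta_n\,G_{r0}\Big|_{\xi=0\ {\rm outside}\ \gamma} .
\label{bessel}
\eeq
Each $M_\gamma$ is the solution of a non-random problem with $n+1$ scatterers. We will find a family
for which the right-hand side of (\ref{bessel}), summed over $r$, is close to $1$. By the sum rule
(\ref{sumrule}) almost no weight is then left for the remaining terms, and these never have to be
estimated individually.

\subsection{Propagators for 2D Dirac fermions}
\label{sect:props}

For a lattice direction $e\in\{(\pm1,0),(0,\pm1)\}$ let $\Pi_e=(\sigma_0+e\cdot\vec\sigma)/2$, and put
\[
a=\frac{i-\zeta}{i+\zeta},\qquad |a|^2=1-\frac1\ell .
\]
It is shown in App.~\ref{app:G} that
\beq
\Sigma=2i+O(\delta),\qquad
J_{r0}=\begin{cases}
2i\,a^d\,\Pi_e+O(\delta+|b_d|) & \text{for } r=de,\ d\ge1,\\
O(\delta) & \text{for } r \text{ off the axes.}
\end{cases}
\label{sigma}
\eeq
Thus $J$ consists of four rays, and the spin on each ray is locked to its direction. It follows that
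\beq
\vartheta=-2i\xi_*=\frac{1}{2+\epsilon}+O(\delta),\qquad
\tfrac14\le|\vartheta|\le\tfrac35,\qquad |1-\vartheta|\le1 .
\label{theta}
\eeq

Let $\gamma$ be a classical walk with vertices $x_0=0,\dots,x_n=r$ and steps $x_j-x_{j-1}=d_je_j$.
An inner vertex is called {\it straight} if $e_{j+1}=e_j$, and a {\it turn} otherwise. The product of
the ray propagators along the walk is
\[
A_\gamma=(2i)^n\,a^{d_1+\dots+d_n}\,\Pi_{e_n}\cdots\Pi_{e_1} ,
\]
with $A_\gamma=\sigma_0$ for $n=0$. Each turn reduces the norm of the product of projectors by
$2^{-1/2}$. For $n\ge1$ and $\tau$ turns we therefore have
$\|A_\gamma\|^2=4^n2^{-\tau}|a|^{2\sum d_j}$, whereas the classical probability of the walk is
\[
p_\gamma=\frac{1-\beta}{2}\left(\frac{\beta}{2\ell|a|^2}\right)^n2^{-\tau}|a|^{2\sum d_j} .
\]
Comparing the two gives
\beq
\frac{\epsilon\,\kappa^{n+1}}{2\,\im g_0}\,\|A_\gamma\|^2
=p_\gamma\,\frac{\epsilon\kappa}{(1-\beta)\,\im g_0}
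\left(\frac{8\kappa\ell|a|^2}{\beta}\right)^n
\ge p_\gamma\,[1-C(n+1)\delta] ,
\label{weight}
\eeq
which also holds for $n=0$. In the last step we have used (\ref{ell}), (\ref{kappa}) and
(\ref{sigma}). They show that $\epsilon\kappa/\im g_0=(1-\beta)[1+O(\delta)]$ and
$8\kappa\ell|a|^2=\beta[1+O(\delta)]$.

\subsection{Discussion of the propagator $K^0$}
\label{sect:discussion}

The walk has a simple interpretation. A site with $|V_r-E|\gg1$ is almost transparent for a ray.
Only the resonant sites scatter, and their density is of order $1/\ell$. Stronger disorder makes
them rarer. The distribution of $n$ is that of a particle which stays on each resonant site for an
exponential time of mean $1/4$, and is observed at an exponential time of mean $1/2\epsilon$.

The walks without a turn form four rays. Summing over their number of steps, we obtain at $r=de$ the
contribution
\beq
K^{\rm ray}_{de}=\frac{\epsilon}{2(2+\epsilon)^2\,\ell}
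\left[1-\frac{1+\epsilon}{(2+\epsilon)\ell}\right]^{d-1} .
\label{ray}
\eeq
All walks with a turn together contribute at most $\ell^{-2}$ to any site, because each of the two
coordinates then takes a given value with probability at most $1/\ell$. For fixed $\epsilon$ the rays
are thus brighter than their surroundings by a factor of order $\ell$. They are one lattice constant
wide, and flat for $d\ll\ell$. This is the structure anticipated in Refs.~\cite{z1412,z1504}.
However, their total weight is $2\epsilon/[(1+\epsilon)(2+\epsilon)]$, which vanishes at long times.

The remaining weight diffuses. Let $\eta\to\infty$ and $\epsilon\to0$ with
$\epsilon\eta/\ln^3\eta\to\infty$. For $q$ of order $\sqrt\epsilon/\ell$, Eq.~(\ref{fourier}) becomes
\beq
\tilde K_q=\frac{2\epsilon}{2\epsilon+Dq^2}+o(1),\qquad
D=4\ell^2\sim\frac{(E^2+\eta^2)^2}{4\eta^2} .
\label{diffusion}
\eeq
This is an isotropic diffusion pole, without the term linear in $q$ that produces the semi-infinite
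line in Ref.~\cite{z1412}. Now take $q$ along the axis $k$, use
$1-\re\tilde K_q\le\frac12q^2\sum_rr_k^2K_r$, and let $q\ell/\sqrt\epsilon$ tend slowly to zero.
Together with $\im g_0\sim1/4\ell$ this bounds the Kubo conductivity in the same regime:
\beq
\sigma_{kk}=\frac{e^2}{h}\,2\epsilon^2\sum_rr_k^2\big\langle\|G_{r0}\|^2\big\rangle_d
\ge[1-o(1)]\,\frac{E^2+\eta^2}{\eta}\,\frac{e^2}{h} .
\eeq
None of these leading terms depends on $b$, and hence on $v_F$ or $\lambda$. The rays come from the
pole at the zone boundary.

\subsection{Convergent expansion for strong scattering}
\label{sect:conv}

It remains to show that $M_\gamma$ is close to $A_\gamma$ for most walks. A {\it run} is a maximal
sequence of steps in the same direction, and its vertices include its two ends. Let
$R_0=4\ell\Lambda$. A walk is called {\it regular} if
\begin{itemize}
\item[(a)] $n+1\le c_1/(\Lambda\delta)$, and every step is longer than $C_1\Lambda^2$;
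\item[(b)] every run has at most $2\Lambda$ steps and a length of at most $R_0$;
\item[(c)] two vertices without a common run never lie in the same row or column at a distance
between $0$ and $R_0$.
\end{itemize}
The constant $C_1$ is chosen such that $|b_d|\le1/\eta$ for $d>C_1\Lambda^2$, and $c_1$ is small
enough for the geometric series below to converge. According to App.~\ref{app:irregular},
\beq
\sum_{\gamma\ {\rm not\ regular}}p_\gamma\le C\Lambda\delta/\epsilon .
\label{irregular}
\eeq
There are finitely many regular walks, so they all fit into the lattice for large $L$. Their
vertices are distinct. Two vertices share a run precisely if they lie in one row or column within
the distance $R_0$. Starting from the origin, we can therefore reconstruct a regular walk from its
set of vertices. Hence the regular walks from $0$ to $r$ can be used as the family in
(\ref{bessel}).

For $n=0$, Eq.~(\ref{locator}) gives $M_\gamma=A_\gamma$. Now fix a regular walk with $n\ge1$, and
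write $\xi_j$ for $\xi_{x_j}\in\{0,\xi_*\}$. On its vertices we split $J=J'+J''$. The matrix $J'$
equals the ray propagator $2ia^d\Pi_e$ between different vertices of a common run, and vanishes
otherwise. From (\ref{sigma}), (a), (c) and $|a|^{R_0}\le\eta^{-2}$ it follows that every
$2\times2$ block of $J''$ is $O(\delta)$.

A path that uses only $J'$ cannot reverse its direction, since $\Pi_{-e}\Pi_e=0$. It must visit every
turn on its way, but it may skip straight vertices. Thus $\xi J'$ is nilpotent, and
$B=(1-\xi J')^{-1}\xi$ has the elements $B_{pp}=\xi_p\sigma_0$ and, for $p<q$,
\beq
B_{qp}=2i\,\xi_q\xi_p\,a^{d_{p+1}+\dots+d_q}\,\Pi_{e_q}\cdots\Pi_{e_{p+1}}\prod_{p<j<q}t_j ,\qquad
t_j=\begin{cases}1+2i\xi_j & \text{straight},\\ 2i\xi_j & \text{turn}.\end{cases}
\label{piece}
\eeq
$B_{pq}$ has the same form, with the projectors $\Pi_{-e_j}$ in the opposite order. We call each such
element a {\it piece}. By (\ref{theta}), a straight vertex contributes a factor of modulus at most $1$
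to a piece. A turn contributes at most $|\vartheta|/\sqrt2\le1/2$, including its spinor factor.
With (b) this gives $\sum_{p,q}\|B_{qp}\|\le C(n+1)\Lambda$. Therefore, by (a), the expansion of
(\ref{locator}) in powers of $J''$ converges absolutely:
\beq
G_{r0}=\sum_{s\ge0}\big[B(J''B)^s\big]_{n0} .
\label{series}
\eeq
Here it is understood that in each term the first factor $\xi_0$ and the last factor $\xi_n$ are
replaced by $u_0$ and $u_n$. The term $s=0$ contributes exactly $A_\gamma$ to $M_\gamma$. We must
estimate the relative size of the other terms,
\[
\varrho_\gamma=\|M_\gamma-A_\gamma\|/\|A_\gamma\| .
\]

{\it One sequence of pieces.}
A term with $s\ge1$ is specified by the end indices of its $s+1$ pieces. It is a fixed matrix times a
product of functions of the individual $\xi_j$, so each $\Delta_j$ acts on one factor. Call a vertex
{\it marked} if it is an end of some piece. There are at most $2s+2$ marked vertices, among them $x_0$
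and $x_n$. Let $k_j$ be the number of pieces that contain the step $j$, and $m_j$ the number of pieces
that have $x_j$ as an inner vertex. If $x_j$ is unmarked, then $m_j=k_j$. Relative to the term $s=0$
we obtain the following factors.
\begin{itemize}
\item An unmarked vertex with $k_j=0$ gives zero. Hence we may assume that the pieces cover all
vertices. A step with $k_j=0$ then has two marked ends.
\item An unmarked straight vertex gives $|(1-\vartheta)^{k_j}-1|/|\vartheta|\le k_j$.
\item An unmarked turn gives $(|\vartheta|/\sqrt2)^{m_j-1}\le2^{1-m_j}$.
\item A marked vertex gives at most $C$, and at most $C2^{-m_j}$ if it is a turn.
\item The step $j$ gives $|a|^{(k_j-1)d_j}$.
\end{itemize}
The contribution of this term to $\varrho_\gamma$ is therefore at most
\beq
(C\delta)^s\,X\prod_{\rm turns}2^{1-m_j},\qquad
X=\prod_{j=1}^n|a|^{(k_j-1)d_j}\prod_{\rm unmarked\ straight}k_j .
\label{oneterm}
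\eeq

To bound the product over the turns, we sort the pieces by their smaller end index, breaking ties by
their position in (\ref{series}). The {\it old part} of a piece consists of those of its vertices
that belong to earlier pieces in this order. It is an initial segment of the piece, and we denote its
size by $o$. A vertex that lies in $h$ pieces lies in $h-1$ old parts. The sum of $h-m_j$ over all
vertices is at most $2s+2$. By (b), an old part contains at least $o/(3\Lambda)-1$ turns. Hence
\beq
\prod_{\rm turns}2^{1-m_j}\le C^s\prod_{\rm pieces}2^{-o/(3\Lambda)} .
\label{turns}
\eeq
The right-hand side depends only on the indices of the pieces, not on the walk.

{\it Average over the walks.}
We keep $n$ and the indices fixed. Since $X\ge0$, we may now drop the condition of regularity and
average $X$ over all classical walks with $n$ steps. The step lengths and the types of the inner
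vertices are independent. For $k\ge1$ the average of $|a|^{(k-1)d}$ is
\[
\frac{(1-|a|^2)|a|^{k-1}}{1-|a|^{k+1}}=\frac{|a|^{k-1}+|a|^k}{1+|a|+\dots+|a|^k}\le\frac{2}{k+1} .
\]
An unmarked vertex is straight with probability $1/2$, so its average factor is $(k_j+1)/2$. This is
compensated by the factor of the step $j$. Each of the at most $2s+2$ steps with $k_j=0$ has the
average $(1+|a|)/|a|\le3$. The average of $X$ is thus at most $C^s$.

{\it Sum over the pieces.}
A covering sequence of pieces is determined by the following data:
\begin{itemize}
\item the orientations of the pieces, and which piece comes first in the sorted order;
\item for each of the other $s$ pieces, its smaller end index, the number $o$, and whether it extends
beyond its old part.
\end{itemize}
Indeed, the first piece begins at $x_0$, and a piece that does not extend has the size $o$. An
extending piece ends just before the first new vertex of the next extending piece, and the last one
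ends at $x_n$. Consequently
\[
\sum_{\rm sequences}\ \prod_{\rm pieces}2^{-o/(3\Lambda)}
\le(s+1)\,2^{s+1}\Big[2(n+1)\sum_{o\ge0}2^{-o/(3\Lambda)}\Big]^s\le[C(n+1)\Lambda]^s .
\]
Combining this with (\ref{oneterm}) and (\ref{turns}), and using (a), we get
\beq
\sum_{\substack{\gamma\ {\rm regular}\\ n\ {\rm steps}}}p_\gamma\varrho_\gamma
\le(1-\beta)\beta^n\sum_{s\ge1}[C(n+1)\Lambda\delta]^s
\le C(1-\beta)\beta^n\,(n+1)\Lambda\delta .
\label{rho}
\eeq

Now we return to (\ref{bessel}). From (\ref{weight}) and
$\|M_\gamma\|^2\ge\|A_\gamma\|^2\max(0,1-2\varrho_\gamma)$ we obtain
\[
K_r\ge\sum_{\substack{\gamma\ {\rm regular}\\ x_n=r}}p_\gamma\,[1-C(n+1)\delta-2\varrho_\gamma] .
\]
Both $K$ and $K^0$ sum to $1$, so that $\sum_r|K_r-K_r^0|=2\sum_r\max(0,K^0_r-K_r)$. The mean of
$n+1$ is $1/(1-\beta)\le3/\epsilon$. With (\ref{irregular}) and (\ref{rho}) the sum is therefore at
most $C\Lambda\delta/\epsilon$, which is (\ref{main}). Eq.~(\ref{fourier}) follows from the Fourier
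transform of $K^0$ in App.~\ref{app:K}.

\subsection{Long times}
\label{sect:long}

Let $E_\alpha$ and $|\alpha\rangle$ be the eigenvalues and eigenvectors of $H$, and let $q$ be an
allowed momentum of the lattice. Translational invariance of the distribution gives
\beq
\Phi_q(\epsilon)=\sum_r\cos(q\cdot r)\bar P_r(\epsilon)
=\frac{1}{2L^2}\left\langle\sum_{\alpha,\alpha'}|\langle\alpha|e^{iq\cdot r}|\alpha'\rangle|^2
\frac{4\epsilon^2}{4\epsilon^2+(E_\alpha-E_{\alpha'})^2}\right\rangle_d .
\eeq
This is a nondecreasing function of $\epsilon$. An upper bound at one value $\epsilon_1$ therefore
holds for all $\epsilon\le\epsilon_1$.

The weight $\im g_0/\pi$ in (\ref{plancherel}) is the density of states of $H_0$, convolved with a
Lorentzian of width $\eta+\epsilon$. It is normalized, it is bounded by $1/\pi\eta$, and its part with
$|E|>\eta^2$ is $O(1/\eta)$. Thus (\ref{fourier}) and $\ell\ge\eta/4$ imply, by Fatou's lemma, that
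uniformly for $|q|\le2/\eta$
\beq
\Phi_q(\epsilon_1)\le\frac{\epsilon_1}{\epsilon_1+c\,\eta^2q^2}+\frac{C\Lambda^3}{\epsilon_1\eta}+o(1)
\qquad(L\to\infty) .
\label{phibound}
\eeq

Let $\vec n$ be the unit normal of the line in (\ref{strip}). Fix an integer $N$, and choose allowed
momenta $q_0$ that tend to $\vec n/(NR)$ as $L\to\infty$. The Fej\'er kernel
\[
\Big|\frac1N\sum_{m=1}^Ne^{imq_0\cdot r}\Big|^2=\sum_{|m|<N}w_m\cos(mq_0\cdot r),\qquad
0\le w_m\le\frac1N,\qquad\sum_mw_m=1 ,
\]
is nonnegative everywhere, and it is at least $1/2$ on $S$ for large $L$. For all
$\epsilon\le\epsilon_1$ we find
\[
\sum_{r\in S}\bar P_r(\epsilon)\le2\sum_mw_m\Phi_{mq_0}(\epsilon_1)
\le\frac2N+\frac{C\sqrt{\epsilon_1}\,R}{\eta}+\frac{C\Lambda^3}{\epsilon_1\eta}+o(1) .
\]
We may assume $R\le\eta^{3/2}$, since (\ref{strip}) is trivial otherwise. Then
$\epsilon_1=\Lambda^2R^{-2/3}$ lies between $1/\eta$ and $1$. With this choice, and $N\to\infty$
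after $L\to\infty$, we obtain (\ref{strip}).

\section{Conclusions}
\label{sect:concl}

For the Dirac Hamiltonian (\ref{ham}) we have determined the strong-scattering limit of the true
disorder average. The propagator (\ref{fourier}) describes both the four rays (\ref{ray}) at short
times and the diffusion (\ref{diffusion}) at longer times. The rays predicted in
Refs.~\cite{z1412,z1504} thus occur in a microscopic model, but they are not a form of Anderson
localization. By (\ref{strip}), a strip of width much smaller than $(\eta/\ln\eta)^{3/2}$ holds only
a small part of the time-averaged probability, however long one waits. Any localization length of
this model must therefore grow with the scattering rate.

The result has three limitations. First, the diffusion law is proved for $o(\eta/\ln^3\eta)$
collisions. Beyond this, the walks cease to be regular at energies $|E|\lesssim\eta$, and we have
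only the bound (\ref{strip}). In particular, we do not prove that the states are extended. Second,
the exact overlap (\ref{overlap}) relies on a Lorentzian scalar potential, so other distributions
and a random mass are not covered. Third, the pole at the zone boundary is essential. We make no
claim for a bounded band with a sharp cut-off.

\appendix

\section{Calculation of Propagators}

\subsection{Propagator $\bar G$}
\label{app:G}

The Fourier components of $\bar G$ are bounded and continuous on the Brillouin zone. Each
$\bar G_{r0}$ therefore converges to an integral as $L\to\infty$. Only finitely many $r$ are needed
in Sect.~\ref{sect:conv}, so it suffices to prove (\ref{sigma}) for the infinite lattice. In this
subsection $\|\cdot\|$ is the operator norm.

For $k=1,2$ put $h_k=\sigma_kf(p_k)$, $G_k=(h_k-\zeta)^{-1}$ and $T_k=h_kG_k=1+\zeta G_k$.
Multiplication by $H_0-\zeta$ verifies the identity
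\beq
\bar G=G_1+G_2+\frac1\zeta-\frac1\zeta\,\bar G\,(h_2T_1+h_1T_2) .
\label{split}
\eeq
For real $x$ we have $|x|/|x-\zeta|\le|\zeta|/\eta$. Thus $\|T_k\|\le|\zeta|/\eta$ and
$\|\bar Gh_k\|\le\|\bar GH_0\|\le|\zeta|/\eta$. Moreover, $\bar Gh_2=(1-\bar Gh_1)T_2$, and likewise
with the indices exchanged. The last term of (\ref{split}) is therefore bounded by
$4\|T_1\|\|T_2\|/\eta$. The substitution $x=\tan(p_k/2)$ gives, for $\eta\ge2\sup|b|$,
\beq
\int_{-\pi}^\pi\|T_k\|\,dp_k\le C\int_{-\infty}^\infty\frac{dx}{(1+|x|)\,|x-\zeta|}
\le\frac{C\ln|\zeta|}{|\zeta|}\le\frac{C\Lambda}{|\zeta|} .
\label{Tint}
\eeq
Hence the last term of (\ref{split}) contributes $O(\delta/|\zeta|^2)$ to every $\bar G_{r0}$.

Let $G_k^0$ and $T_k^0$ be the corresponding quantities for $b=0$. Then
\[
G_k-G_k^0=-\zeta^{-2}\,\sigma_kb(p_k)\,(1-T_k)(1-T_k^0) .
\]
By (\ref{Tint}) and $\|T_k\|\le|\zeta|/\eta$, this differs from $-\zeta^{-2}\sigma_kb(p_k)$ by a
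function whose $L^1$ norm is $O(\delta/|\zeta|^2)$. The term $\sigma_kb(p_k)$ contributes only on the
axis $k$. It has the size $|b_d|$ at distance $d$, and it vanishes at $r=0$. Finally,
\[
\frac{1}{\tan(p/2)-\zeta}=-\frac{1}{\zeta+i}-\frac{2i}{(\zeta+i)^2}\sum_{d\ge1}a^{d-1}e^{-ipd} .
\]
This is $G_k^0$ on the subspace $\sigma_k=1$. On the subspace $\sigma_k=-1$ the sign of $p$ is
reversed. Collecting the terms, we have
\[
g_0=\frac1\zeta-\frac{2}{\zeta+i}+O\!\left(\frac{\delta}{|\zeta|^2}\right),\qquad
\bar G_{de,0}=-\frac{2i\,a^{d-1}}{(\zeta+i)^2}\,\Pi_e+O\!\left(\frac{\delta+|b_d|}{|\zeta|^2}\right),
\]
and $\bar G_{r0}=O(\delta/|\zeta|^2)$ off the axes. The first relation gives $\Sigma=2i+O(\delta)$.
The rest of (\ref{sigma}) follows because $g_0(\zeta+i)$ and $a$ both equal $-1+O(1/\eta)$.

\subsection{Propagator $K^0$}
\label{app:K}

A step in the direction $e$ has the Fourier transform $\phi_e=1/[1+\ell(e^{iq\cdot e}-1)]$. Given the
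previous direction $e'$, the direction $e$ has the probability $(1+e\cdot e')/4$. Let $Z$ and
$\vec Y$ be the sums over $n$ of the classical averages of $\beta^ne^{-iq\cdot x_n}$ and
$\beta^ne_ne^{-iq\cdot x_n}$, with $e_0=0$. Then $\tilde K^0_q=(1-\beta)Z$, and
\[
Z=1+\frac\beta4\sum_e\phi_e\,(Z+e\cdot\vec Y),\qquad
\vec Y=\frac\beta4\sum_ee\,\phi_e\,(Z+e\cdot\vec Y) .
\]
Let $\phi_{k\pm}$ be the values of $\phi_e$ for the two directions of the axis $k$. Eliminating
$\vec Y$ gives
\[
\frac1Z=1-\frac\beta2\sum_{k=1,2}F_k,\qquad
F_k=\frac{\phi_{k+}+\phi_{k-}-\beta\phi_{k+}\phi_{k-}}{2-\beta(\phi_{k+}+\phi_{k-})/2}
=\frac{2-\beta-\ell s_k}{2-\beta+(2\ell-2+\beta/2)\,\ell s_k} ,
\]
where $s_k=2(1-\cos q_k)$. Uniformly in $q_k\in[-\pi,\pi]$ we have $F_k=1/(1+y_k)+O(1/\ell)$, with
$y_k=2\ell^2q_k^2/(2-\beta)$ as in (\ref{fourier}). Both $|1/Z|$ and its approximation are at least
$1-\beta$. The error in $\tilde K^0_q$ is therefore $O(1/\epsilon\ell)$. Since
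$2(1-\beta)/\beta=\epsilon$, we arrive at (\ref{fourier}).

\section{Irregular walks}
\label{app:irregular}

By Markov's inequality, the bound on $n$ in (a) fails with probability at most
$C\Lambda\delta/\epsilon$. Now fix an $n$ that satisfies it, so that $n<\eta$.

A given step is shorter than allowed with probability at most $C_1\Lambda^2/\ell\le C\delta$. A run
has more than $2\Lambda$ steps with probability at most $2^{1-2\Lambda}\le2/\eta$. Its length is at
most a geometric variable with mean $2\ell$, so it exceeds $R_0$ with probability at most $C/\eta^2$.
The remaining conditions in (a) and (b) thus fail with probability at most $Cn\delta$.

For (c), consider two vertices that are $m$ steps apart and have no common run. Between them there
are $m_1\ge1$ horizontal and $m_2\ge1$ vertical steps. For given directions, the two components of
their distance are independent signed sums of geometric variables. We have
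$|\phi_e|^2\le1/[1+c\ell^2(q\cdot e)^2]$. By Fourier inversion, a sum of $m_k\ge2$ such variables
takes any given value with probability at most $C/(\ell\sqrt{m_k})$. For $m_k=1$ the same bound is
immediate. Condition (c) excludes at most $4R_0+1$ relative positions. It is therefore violated by
this pair with probability at most $CR_0/(\ell^2\sqrt{m_1m_2})$.

Each step keeps or changes the axis with probability $1/2$, so $m_1$ and $m_2$ are binomial. Their
distribution gives
\[
\sum_{m_1=1}^{m-1}2^{-m}\binom{m}{m_1}\frac{1}{\sqrt{m_1m_2}}
\le\sum_{m_1=0}^{m}2^{-m}\binom{m}{m_1}\left(\frac{1}{m_1+1}+\frac{1}{m_2+1}\right)\le\frac{4}{m+1} .
\]
Summing over all pairs, (c) fails with probability at most $Cn\ln(n+1)\,\Lambda/\ell\le Cn\delta$.
The mean of $n$ is $2/\epsilon$, and (\ref{irregular}) follows.

\begin{thebibliography}{99}

\bibitem{anderson}
P.W. Anderson, Phys. Rev. {\bf 109}, 1492 (1958).

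\bibitem{am}
M. Aizenman and S. Molchanov, Commun. Math. Phys. {\bf 157}, 245 (1993).

\bibitem{ando}
T. Ando, T. Nakanishi and R. Saito, J. Phys. Soc. Jpn. {\bf 67}, 2857 (1998).

\bibitem{bardarson}
J.H. Bardarson, J. Tworzyd{\l}o, P.W. Brouwer and C.W.J. Beenakker,
Phys. Rev. Lett. {\bf 99}, 106801 (2007).

\bibitem{nomura}
K. Nomura, M. Koshino and S. Ryu, Phys. Rev. Lett. {\bf 99}, 146806 (2007).

\bibitem{tworzydlo}
J. Tworzyd{\l}o, C.W. Groth and C.W.J. Beenakker, Phys. Rev. B {\bf 78}, 235438 (2008).

\bibitem{z1404}
K. Ziegler, J. Phys. A: Math. Theor. {\bf 48}, 055102 (2015); arXiv:1404.2146.

\bibitem{z1412}
K. Ziegler, {\it Anderson localization of two-dimensional Dirac fermions: a perturbative approach},
arXiv:1412.7732.

\bibitem{z1504}
K. Ziegler, {\it Creation of ray modes by strong random scattering}, arXiv:1504.04894.

\bibitem{stacey}
R. Stacey, Phys. Rev. D {\bf 26}, 468 (1982).

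\bibitem{review}
C.W.J. Beenakker, A. Don\'is Vela, G. Lemut, M.J. Pacholski and J. Tworzyd{\l}o,
{\it Tangent fermions: Dirac or Majorana fermions on a lattice without fermion doubling},
arXiv:2302.12793.

\bibitem{lloyd}
P. Lloyd, J. Phys. C {\bf 2}, 1717 (1969).

\bibitem{ringel}
Z. Ringel, Y.E. Kraus and A. Stern, {\it The strong side of weak topological insulators},
arXiv:1105.4351.

\bibitem{schubert}
G. Schubert, H. Fehske, L. Fritz and M. Vojta,
{\it The fate of topological-insulator surface states under strong disorder}, arXiv:1203.2628.

\bibitem{esy}
L. Erd\H{o}s, M. Salmhofer and H.-T. Yau,
{\it Quantum diffusion for the Anderson model in the scaling limit}, arXiv:math-ph/0502025.

\bibitem{bdh}
A. Black, R. Drogin and F. Hern\'andez,
{\it Self-consistent equations and quantum diffusion for the Anderson model}, arXiv:2506.06468.

\bibitem{laiyang}
X. Lai and F. Yang,
{\it Localization lengths for two-dimensional random band matrices: exponential lower bounds},
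arXiv:2609.24426.

\bibitem{hoeffding}
W. Hoeffding, Ann. Math. Statist. {\bf 19}, 293 (1948).

\bibitem{gallavotti}
G. Gallavotti, {\it Rigorous theory of the Boltzmann equation in the Lorentz gas},
Nota interna 358, Istituto di Fisica, Universit\`a di Roma (1972).

\end{thebibliography}

\end{document}
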